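\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\mad}{mad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Density of graphs with no acyclic list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper coloring of a graph is acyclic if every cycle receives at least three colors. Let $f(k)$ and $f_\ell(k)$ be the infimum of the maximum average degree over the graphs that are not acyclically $k$-colorable and not acyclically $k$-choosable, respectively. In 2006, Montassier, Ochem, and Raspaud asked for the values of these functions for $k\ge4$, and whether they are equal. We answer both questions for every $k\ge6$ by showing that
\[
f(k)=f_\ell(k)=4-\frac{8}{k^2+2}.
\]
This formula is false for $k\in\{4,5\}$, and these two cases remain open. We also obtain a sharp lower bound on the number of edges in a minimal graph with no acyclic coloring from lists of size $k\ge 6$.
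\end{abstract}

\maketitle

\section{Introduction}
All graphs are finite and simple, unless we call them multigraphs.

\subsection{Background: Acyclic coloring}
A proper coloring of a graph $G$ is \emph{acyclic} if every two color classes induce a forest. Gr\"unbaum \cite{Gr} introduced this notion in 1973, and Borodin \cite{Bo} proved his conjecture that planar graphs are acyclically $5$-colorable. Borodin, Kostochka, and Woodall \cite{BKW} later showed that four colors suffice for planar graphs of girth at least $5$, and three for those of girth at least $7$.

A \emph{$k$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of $k$ colors. A graph is \emph{acyclically $k$-choosable} if, for every $k$-assignment $L$, it has an acyclic coloring in which each vertex receives a color from its list. Borodin, Fon-Der-Flaass, Kostochka, Raspaud, and Sopena \cite{BFKRS} proved that planar graphs are acyclically $7$-choosable.

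\subsection{Background: Sparse graphs}
The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$. Define
\begin{align*}
f(k)&=\inf\{\mad(G): G\text{ is not acyclically $k$-colorable}\},\\
f_\ell(k)&=\inf\{\mad(G): G\text{ is not acyclically $k$-choosable}\},
\end{align*}
so that $f_\ell(k)\le f(k)$. Both functions are bounded, since Kostochka and Mel'nikov \cite{KM} found $2$-degenerate graphs of arbitrarily large acyclic chromatic number. Montassier, Ochem, and Raspaud \cite{MOR} used this construction to obtain the following bound. We include the short proof.

\begin{theorem}[\cite{KM,MOR}]\label{thm:upper}
For every $k\ge2$, $f(k)\le 4-\frac{8}{k^2+2}$.
\end{theorem}
\begin{proof}
Obtain $G_k$ from $K_{k+1}$ by replacing each edge with $k$ paths of length two. In a proper $k$-coloring of $G_k$, two of the original vertices share a color. Two of their $k$ common neighbors then also share a color, which gives a $2$-colored $4$-cycle.

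Each edge of $G_k$ joins a vertex of degree $2$ to a vertex of degree $k^2$. Hence a subgraph with $m$ edges has at least $\frac m2+\frac m{k^2}$ vertices, and so $\mad(G_k)\le\frac{4k^2}{k^2+2}=4-\frac8{k^2+2}$.
\end{proof}

In the other direction, they proved the following.

\begin{theorem}[\cite{MOR}]\label{thm:MOR}
We have $f_\ell(3)\ge\frac83$, $f_\ell(4)\ge\frac{19}6$, and $f_\ell(5)\ge\frac{24}7$.
\end{theorem}

They also showed that $f(3)=f_\ell(3)=\frac83$ and that $f(4)\le\frac{13}4$. They then asked for the values of $f(k)$ and $f_\ell(k)$ for $k\ge4$, and whether $f(k)=f_\ell(k)$ for all such $k$. To our knowledge, neither value has been determined for any $k\ge4$.

\subsection{Our results}
We show that Theorem \ref{thm:upper} is exact from $k=6$ onward, even for lists.

\begin{theorem}\label{thm:intro}
Let $k\ge6$. Every graph $G$ with $\mad(G)<4-\frac8{k^2+2}$ is acyclically $k$-choosable. Consequently, $f(k)=f_\ell(k)=4-\frac8{k^2+2}$.
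\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|r||c|c|c|}
\hline
$k$ & Lower bound from \cite{MOR} & This paper & Upper bound from Theorem \ref{thm:upper}\\
\hline
6 & $24/7$ & $\mathbf{72/19}$ & $72/19$\\
7 & $24/7$ & $\mathbf{196/51}$ & $196/51$\\
8 & $24/7$ & $\mathbf{128/33}$ & $128/33$\\
10 & $24/7$ & $\mathbf{200/51}$ & $200/51$\\
\hline
\end{tabular}
\medskip
\caption{Bounds on $f(k)$ and $f_\ell(k)$. Exact values are in bold.}
\end{table}

In a minimal obstruction, the same bound holds for the average degree of the whole graph.

\begin{theorem}\label{thm:critical}
Let $k\ge6$, and let $L$ be a $k$-assignment for an $n$-vertex graph $G$. Suppose that $G$ has no acyclic coloring from $L$, but every proper induced subgraph of $G$ has one. Then $|E(G)|\ge\frac{2k^2}{k^2+2}\,n$.
\end{theorem}

The graph $G_k$ attains this bound. The condition $k\ge6$ cannot be weakened in either theorem, because $f(4)\le\frac{13}4<\frac{32}9$ and $f(5)\le\frac{11}3<\frac{100}{27}$. We describe a graph giving the second bound in Section \ref{sec:minimal}. We do not determine $f(k)$ or $f_\ell(k)$ for $k\in\{4,5\}$.

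\subsection{Our approach}
We use the potential method of Kostochka and Yancey \cite{KY}. Put
\[
\lambda=\frac{k^2+2}2,
\]
and give each vertex potential $k^2$ and each edge potential $-\lambda$. The hypothesis of Theorem \ref{thm:intro} says that every nonempty subgraph has positive potential.

A vertex of degree two, together with its edges, has potential $-2$. We treat such a vertex as a cheap kind of edge, called a \emph{thread}. Acyclic colorings of subdivisions were studied by Wood \cite{Wo}, who related them to partitions of the underlying graph into forests.

The main difficulty is that a vertex with just two neighbors can be impossible to color. Its neighbors may share a color and already be joined by $2$-colored paths in every other color. So when we delete a vertex, we add threads between its neighbors in order to keep several colors available for it. This is allowed only if every set containing two of these neighbors has potential to spare.

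To find this spare potential, we prove a stronger statement that allows precolored vertices, and in which edges and threads to precolored vertices cost less than the others. It follows that in a minimum counterexample, the potential of every set exceeds the size of its boundary. Lower bounds of this kind were proved for correspondence coloring by Bradshaw, Choi, Kostochka, and Xu \cite{BCKX} and by Bradshaw \cite[Lemma 2.5]{Br}, and our Lemma \ref{lem:gap} follows their argument. The lemma lets the threads at a deleted vertex pay for the threads that replace it.

\subsection{Preliminaries}
Fix an integer $k\ge6$ for Sections \ref{sec:potential} through \ref{sec:discharging}. We often use the identity $2\lambda-k^2=2$. In a multigraph, two parallel edges form a cycle. We write $S+v$ for $S\cup\{v\}$.

\section{The potential function}\label{sec:potential}

\subsection{Setup}
An \emph{instance} $I$ consists of the following:
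\begin{itemize}
\item a set $V$ of \emph{free vertices}, and a set $R$ of \emph{roots}, each root having a fixed color;
\item a graph on $V\cup R$ in which no edge joins two roots;
\item a multiset of \emph{threads}, each having two distinct ends in $V\cup R$, at least one of them free;
\item a list $L(x)$ of $k$ colors for each free vertex and each thread $x$.
\end{itemize}
Threads may be parallel to edges and to each other. For $v\in V$, we write $d(v)$ for the number of edges at $v$ and $t(v)$ for the number of threads at $v$. The \emph{neighbors} of $v$ are the vertices joined to $v$ by an edge.

Let $\widehat I$ be the graph obtained by turning each thread into a vertex adjacent to its two ends. Consider a proper coloring $\phi$ of $\widehat I$ that uses the lists and agrees with the colors of the roots. For distinct colors $\alpha,\beta$, take the subgraph of $\widehat I$ induced by these two colors and identify all of its roots into one vertex. Call the resulting multigraph $H_{\alpha\beta}$. We say that $\phi$ is a \emph{coloring of $I$} if every $H_{\alpha\beta}$ is a forest. A cycle in some $H_{\alpha\beta}$ is a \emph{bad cycle}.

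Let $e(S)$ and $t(S)$ count the edges and threads with both ends in $S$. For disjoint sets $S$ and $T$, let $e(S,T)$ and $t(S,T)$ count those joining $S$ to $T$. The \emph{potential} of a set $S\subseteq V$ is
\[
\rho_I(S)=k^2|S|-\lambda e(S)-(\lambda-1)e(S,R)-2t(S)-t(S,R).
\]
We call $I$ \emph{admissible} if $\rho_I(S)>0$ for every nonempty $S\subseteq V$.

\begin{theorem}\label{thm:main}
Every admissible instance has a coloring.
\end{theorem}

A graph with a $k$-assignment is an instance with no roots and no threads. It is admissible exactly when its maximum average degree is less than $2k^2/\lambda=4-\frac8{k^2+2}$. Thus Theorem \ref{thm:intro} follows from Theorems \ref{thm:upper} and \ref{thm:main}.

\subsection{Extending colorings}
The statements in this subsection hold for every instance $I$.

A thread is \emph{tight} if its ends have the same color. A thread that is not tight lies on no bad cycle, and it can always be given a color different from those of its ends. We therefore leave the coloring of such threads implicit.

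The \emph{contacts} of a free vertex $v$ are its neighbors and its tight threads. A bad cycle through $v$ uses two contacts of $v$ of the same color, so we have the following.
\begin{itemize}
\item[($*$)] If $x$ is the only contact of $v$ with its color, then no bad cycle uses the edge $vx$ of $\widehat I$.
\end{itemize}

For $S\subseteq V$, let $I[S]$ be obtained by deleting the free vertices outside $S$, together with their edges and threads. We write $I-v$ for $I[V\setminus\{v\}]$. Given a coloring $\phi$ of $I[S]$, let $I_S$ be obtained from $I$ by making each $v\in S$ a root of color $\phi(v)$ and deleting all edges and threads with both ends in $S\cup R$.

\begin{lemma}\label{lem:union}
The union of $\phi$ and a coloring of $I_S$ is a coloring of $I$.
\end{lemma}
\begin{proof}
The union is proper. Suppose that it has a bad cycle. This cycle is not contained in $I[S]$, so it passes through a vertex or thread outside $I[S]$. Follow the cycle from there in both directions until it meets $S\cup R$ or closes up. The result is a bad cycle in $I_S$, a contradiction.
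\end{proof}

Let $\phi$ be a coloring of $I-v$, and let $N$ be the set of colors on the neighbors of $v$. A color $c\in L(v)\setminus N$ is \emph{safe} for $v$ if, for each $\alpha\in N$, the neighbors of $v$ colored $\alpha$ lie in distinct components of $H_{\alpha c}$. If the neighbors of $v$ have distinct colors, then every color in $L(v)\setminus N$ is safe. We write $t_c(v)$ for the number of threads joining $v$ to a vertex colored $c$.

\begin{lemma}\label{lem:extend}
If $c$ is safe for $v$ and $t_c(v)\le k-1-|N|$, then $\phi$ extends to $I$.
\end{lemma}
\begin{proof}
Give $v$ the color $c$, and greedily give its tight threads distinct colors outside $N\cup\{c\}$. By ($*$), these threads lie on no bad cycle. As $c$ is safe, there is no other bad cycle through $v$.
\end{proof}

Suppose that $d(v)\in\{2,3\}$ and that at most one neighbor of $v$ is a root. For $m\ge1$, let $I(v,m)$ be obtained from $I-v$ by joining every two neighbors of $v$ with $m$ new threads, each having the list $L(v)$.

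\begin{lemma}\label{lem:safe}
Let $\phi$ be a coloring of $I(v,m)$ in which two neighbors of $v$ share a color. In the restriction of $\phi$ to $I-v$, the number of safe colors for $v$ is at least $m$ if $d(v)=2$, and at least $\min\{m-1,3m-k\}$ if $d(v)=3$.
\end{lemma}
\begin{proof}
Parallel tight threads have distinct colors, as otherwise they form a bad cycle.

Suppose that exactly two neighbors $a,b$ of $v$ have the color $\alpha$. If a new thread joining $a$ and $b$ has color $c$, then deleting it from the forest $H_{\alpha c}$ separates $a$ from $b$. Hence $c$ is safe, unless it is the color of a third neighbor of $v$. This gives $m$ safe colors if $d(v)=2$, and at least $m-1$ if $d(v)=3$.

Now suppose that three neighbors of $v$ have the color $\alpha$. Any three of the $3m$ new threads contain a cycle, so each color of $L(v)$ appears on at most two of them. Hence at least $3m-k$ colors appear on exactly two. For such a color $c$, the two threads form a path in $H_{\alpha c}$ through all three neighbors. Deleting both threads leaves these neighbors in distinct components, so $c$ is safe.
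\end{proof}

\subsection{Properties of a minimum counterexample}
Suppose that Theorem \ref{thm:main} is false. Let $I$ be a counterexample with the fewest free vertices and, subject to this, the fewest threads. We write $\rho=\rho_I$. For each $S\subsetneq V$, the instance $I[S]$ is admissible, so it has a coloring.

\begin{lemma}\label{lem:basic}
Each $v\in V$ has at most one root neighbor, and either $t(v)=0$ or $t(v)\ge k-d(v)$.
\end{lemma}
\begin{proof}
If $v$ has two root neighbors, then $\rho(\{v\})\le k^2-2(\lambda-1)=0$, a contradiction.

Suppose that $1\le t(v)\le k-1-d(v)$. Delete one thread $x$ at $v$, and color the resulting instance by minimality. If $x$ is not tight, then the coloring extends. Otherwise, give $x$ a color that appears neither on $v$ nor on any of its other contacts. This excludes at most $d(v)+t(v)\le k-1$ colors, and by ($*$) it gives a coloring of $I$.
\end{proof}

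For $S\subseteq V$, define
\[
\partial(S)=e(S,V\setminus S)+t(S,V\setminus S)
\qquad\text{and}\qquad
\rho^*(S)=\rho(S)-\partial(S).
\]
Let $W\subseteq V\setminus S$. Each edge or thread between $S$ and $W$ costs exactly one unit less in $I_S$ than in $I$, so
\begin{equation}\label{eq:union}
\rho(S\cup W)=\rho(S)+\rho_{I_S}(W)-e(S,W)-t(S,W).
\end{equation}
Since $\partial(S\cup W)\ge\partial(S)-e(S,W)-t(S,W)$, it follows that
\begin{equation}\label{eq:star}
\rho^*(S\cup W)\le\rho^*(S)+\rho_{I_S}(W).
\end{equation}

\begin{lemma}\label{lem:gap}
Every nonempty set $S\subseteq V$ satisfies $\rho(S)>\partial(S)$.
\end{lemma}
\begin{proof}
Otherwise, let $S$ be a largest nonempty set with $\rho^*(S)\le0$. As $\rho^*(V)=\rho(V)>0$, we have $S\ne V$, so we may fix a coloring of $I[S]$. By Lemma \ref{lem:union}, $I_S$ has no coloring. It has fewer free vertices than $I$, so some nonempty $W\subseteq V\setminus S$ satisfies $\rho_{I_S}(W)\le0$. Then \eqref{eq:star} gives $\rho^*(S\cup W)\le0$, contrary to the choice of $S$.
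\end{proof}

We need a stronger bound when the boundary contains an edge at a vertex of degree three with no threads.

\begin{lemma}\label{lem:gap3}
Let $v\in S\subseteq V$, where $d(v)=3$ and $t(v)=0$. If exactly one neighbor of $v$ lies in $V\setminus S$, then $\rho^*(S)>\lambda-1-2k$.
\end{lemma}
\begin{proof}
Let $S$ be a largest counterexample for the vertex $v$. Let $z$ be the neighbor of $v$ in $V\setminus S$, and let $a,b$ be the other two neighbors. Fix a coloring $\phi$ of $I[S]$, and put
\[
\Gamma=\begin{cases}
\{\phi(a),\phi(v)\}&\text{if }\phi(a)=\phi(b),\\
\{\phi(a),\phi(b)\}&\text{otherwise.}
\end{cases}
\]
Obtain $J$ from $I_S$ as follows. Delete the edge $vz$. For each $\gamma\in\Gamma$, add a root of color $\gamma$ and join it to $z$ by $k$ threads with the list $L(z)$.

Suppose that $J$ has a coloring. If $z$ had a color $\gamma\in\Gamma$, then $k$ parallel tight threads would have distinct colors in $L(z)\setminus\{\gamma\}$, which is impossible. So the color of $z$ is not in $\Gamma$. By Lemma \ref{lem:union}, we obtain a coloring of $I$ with the edge $vz$ deleted.

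If $\phi(a)=\phi(b)$, then ($*$) allows us to restore $vz$. Otherwise $a,b,z$ have distinct colors, and we can restore $vz$ after recoloring $v$ with a color different from all three. In both cases $I$ has a coloring, a contradiction.

Hence $J$ has no coloring, and by minimality some nonempty $W\subseteq V\setminus S$ satisfies $\rho_J(W)\le0$. If $z\notin W$, then $\rho_{I_S}(W)=\rho_J(W)$, and by \eqref{eq:star} the set $S\cup W$ is a larger counterexample. If $z\in W$, then
\[
\rho_{I_S}(W)=\rho_J(W)-(\lambda-1-2k).
\]
In this case \eqref{eq:star} gives $\rho^*(S\cup W)\le0$, contrary to Lemma \ref{lem:gap}.
\end{proof}

\section{Vertices of small degree}

In this section we show that a vertex with few edges must have many threads. We write $r(v)\in\{0,1\}$ for the number of root neighbors of $v$.

\subsection{Replacing a vertex by threads}
Let $v\in V$, let $S\subseteq V\setminus\{v\}$, and suppose that exactly $j$ neighbors of $v$ lie in $S\cup R$. Then
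\[
\rho(S+v)=\rho(S)+k^2-j\lambda+r(v)-2t(\{v\},S)-t(\{v\},R).
\]
The remaining $d(v)-j$ edges at $v$, and all remaining threads at $v$, are counted by $\partial(S+v)$. Applying Lemma \ref{lem:gap} to $S+v$ gives
\begin{align}
\rho(S)&>d(v)+t(v)-r(v)&&\text{if }j=2,\label{eq:two}\\
\rho(S)&>\lambda+2+t(v)-r(v)&&\text{if }j=3.\label{eq:three}
\end{align}

\begin{lemma}\label{lem:split}
The instance $I(v,m)$ has a coloring in each of the following cases:
\begin{enumerate}
\item $d(v)=2$ and $m=1+\lfloor t(v)/2\rfloor$;
\item $d(v)=3$, $t(v)>0$, and $m=\min\{\lfloor(t(v)+3)/2\rfloor,\,k-2\}$;
\item $d(v)=3$, $t(v)=0$, and $m=\lfloor k/2\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
By minimality, it suffices to show that $I(v,m)$ is admissible. Let $S\subseteq V\setminus\{v\}$ be nonempty, and define $j$ as above. The new threads do not affect the potential of $S$ if $j\le1$. They lower it by at most $2m-r(v)$ if $j=2$, and by at most $6m-r(v)$ if $j=3$.

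In cases (1) and (2) we have $2m\le d(v)+t(v)$, so \eqref{eq:two} handles $j=2$. In case (2), Lemma \ref{lem:basic} gives $t(v)\ge k-3$. Since $(k-4)(k-6)\ge0$,
\[
6m\le6(k-2)\le\frac{k^2+2k}{2}=\lambda+2+(k-3)\le\lambda+2+t(v),
\]
so \eqref{eq:three} handles $j=3$.

In case (3), we use the inequality $3k\le\lambda+2$, which holds for $k\ge6$. It gives $6m\le\lambda+2$, so \eqref{eq:three} again handles $j=3$. If $j=2$, then $\partial(S+v)\ge1$, and Lemma \ref{lem:gap3} applied to $S+v$ gives
\[
\rho(S)=\rho(S+v)+2-r(v)>\lambda+2-2k-r(v)\ge k-r(v)\ge2m-r(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:load}
If $v\in V$ and $d(v)\le3$, then $t(v)\ge(k-d(v))^2$.
\end{lemma}
\begin{proof}
Write $d=d(v)$ and $t=t(v)$, and suppose that $t<(k-d)^2$. If $d\le1$, color $I-v$. Otherwise, color $I(v,m)$ with $m$ as in Lemma \ref{lem:split}, and restrict the coloring to $I-v$. We find a color $c$ to which Lemma \ref{lem:extend} applies, which is a contradiction.

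If the neighbors of $v$ have distinct colors, then at least $k-d$ colors are safe. One of them satisfies $t_c(v)\le k-d-1$, as required. So we assume that two neighbors share a color.

If $d=2$, then Lemma \ref{lem:safe} gives $m$ safe colors. As $t<2m$, one of them satisfies $t_c(v)\le1$.

Finally, let $d=3$. By Lemma \ref{lem:basic}, we have $m\ge\lfloor k/2\rfloor$ in both cases (2) and (3) of Lemma \ref{lem:split}. Hence $3m-k\ge m-1$, and Lemma \ref{lem:safe} gives at least $m-1$ safe colors. We claim that
\[
t<(m-1)(k-2).
\]
This is clear if $t=0$. If $t>0$ and $m=\lfloor(t+3)/2\rfloor$, then it follows from $m-1\ge t/2$ and $k-2\ge4$. If $m=k-2$, then it follows from $t<(k-3)^2$. Therefore some safe color satisfies $t_c(v)\le k-3$. This suffices, as at most two colors appear on the neighbors of $v$.
\end{proof}

\subsection{Adjacent vertices}
Lemma \ref{lem:load} is enough to prove Theorem \ref{thm:main} for $k\ge8$. For $k\in\{6,7\}$ we need two more lemmas, in which several vertices are recolored together.

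\begin{lemma}\label{lem:edge}
Let $u,v\in V$ be neighbors. Suppose that $d=d(u)\le3$ and $t(u)<(k-d)(k-d+1)$.
\begin{enumerate}
\item If $d(v)=1$, then $t(v)\ge k(k-1)-2$.
\item If $d(v)=2$ and $d\le2$, then $t(v)\ge(k-1)(k-2)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=I-v$. If $d\le2$, color $J-u$. If $d=3$, then $u$ has two neighbors in $J$, and we put $m=1+\lfloor t(u)/2\rfloor$. Applying \eqref{eq:two} to $u$ shows that $J(u,m)$ is admissible. We color it and restrict the coloring to $J-u$. In either case, call the coloring $\phi$, and let $N$ be the set of colors on the neighbors of $u$ other than $v$.

We claim that some color $\gamma$ is safe for $u$ in $J$ and satisfies $t_\gamma(u)\le k-2-|N|$. If $|N|=d-1$, then at least $k-d+1$ colors are safe, and one of them satisfies $t_\gamma(u)\le k-d-1$. Otherwise $d=3$ and $|N|=1$. Then Lemma \ref{lem:safe} gives $m$ safe colors, and one of them satisfies $t_\gamma(u)\le1$. This proves the claim.

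Give $u$ the color $\gamma$. Whichever color $c\ne\gamma$ we choose for $v$, we can give the tight threads at $u$ distinct colors outside $N\cup\{\gamma,c\}$. As in Lemma \ref{lem:extend}, every bad cycle must then pass through $v$. Moreover, if $c\notin N$, then $v$ is the only contact of $u$ with color $c$, so by ($*$) no bad cycle uses the edge $uv$.

(1) Let $c\in L(v)\setminus\{\gamma\}$. If $c\notin N$ and $t_c(v)\le k-1$, we give the tight threads at $v$ distinct colors other than $c$. If $c\in N$ and $t_c(v)\le k-2$, we give them distinct colors outside $\{c,\gamma\}$. Either way we obtain a coloring of $I$. Hence $t_c(v)\ge k$ when $c\notin N$, and $t_c(v)\ge k-1$ when $c\in N$. Summing over $k-1$ choices of $c$ gives $t(v)\ge k(k-1)-|N|\ge k(k-1)-2$.

(2) Here $|N|\le1$. Let $\beta$ be the color of the second neighbor of $v$, and let $c\in L(v)\setminus\{\beta,\gamma\}$. If $c\notin N$ and $t_c(v)\le k-2$, then we finish by giving the tight threads at $v$ distinct colors outside $\{c,\beta\}$. Hence $t_c(v)\ge k-1$ whenever $c\notin N$.

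If $\beta=\gamma$, then there are at least $k-2$ such colors $c$, so $t(v)\ge(k-1)(k-2)$. If $\beta\ne\gamma$, then a color $c\in N$ satisfies $t_c(v)\ge k-2$, since otherwise we could give all contacts of $v$ distinct colors. Summing over $k-2$ choices of $c$ gives $t(v)\ge(k-1)(k-2)-1$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $k=6$, and let $u\in V$ satisfy $d(u)=4$. If $u$ has $s$ free neighbors $v$ with $d(v)=1$ and $t(v)\le26$, then $t(u)\ge s$.
\end{lemma}
\begin{proof}
Call these $s$ neighbors \emph{leaves}. Consider a coloring of an instance $I[S]$ that contains $u$ but not a leaf $v$, and suppose that $u$ has no tight thread. Let $N$ be the set of colors on the neighbors of $u$, so that $|N|\le3$. As in Lemma \ref{lem:edge}(1), the coloring extends to $I[S+v]$ unless $t(v)\ge30-|N|\ge27$. So it does extend, and $u$ still has no tight thread afterward.

Now suppose that $t(u)<s$. If $t(u)=0$, we color $I-v$ for a leaf $v$ and extend the coloring to $v$. Otherwise Lemma \ref{lem:basic} gives $t(u)\ge2$, so $s\ge3$ and $t(u)\le3$. Delete $u$ and three leaves, and color what remains. Give $u$ a color that appears neither on its fourth neighbor nor on any colored end of its threads; at most four colors are excluded. Then extend the coloring to the three leaves, one at a time. In both cases $I$ has a coloring, a contradiction.
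\end{proof}

\section{Discharging}\label{sec:discharging}

Put $\mu=\lambda/2=(k^2+2)/4$. Give each $v\in V$ the charge
\[
\sigma(v)=t(v)+\mu d(v)+(\mu-1)r(v)-k^2.
\]
The total charge is $-\rho(V)$, which is negative. We redistribute it so that every vertex has nonnegative charge.

Write $d=d(v)$. By Lemma \ref{lem:load} and the identity $4\mu=k^2+2$,
\begin{align}
\sigma(v)&\ge d(d+\mu-2k)&&\text{if }d\le3,\label{eq:small}\\
\sigma(v)&\ge t(v)+2+(d-4)\mu&&\text{if }d\ge4.\label{eq:large}
\end{align}
If $k\ge8$, then $\mu>2k-1$, so every charge is already nonnegative, a contradiction.

It remains to consider $k=7$, where $\mu=\frac{51}4$, and $k=6$, where $\mu=\frac{19}2$. Call a vertex \emph{needy} if its charge is negative. The bounds above are never less than $-\frac32$, and a root neighbor adds $\mu-1>\frac32$ to them. Hence a needy vertex $v$ has no root neighbor, and it is of one of the following types:
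\begin{itemize}
\item $k=7$, $d(v)=1$, $t(v)=36$, and $\sigma(v)=-\frac14$;
\item $k=6$, $d(v)=1$, $t(v)\in\{25,26\}$, and $\sigma(v)\ge-\frac32$;
\item $k=6$, $d(v)=2$, $t(v)=16$, and $\sigma(v)=-1$.
\end{itemize}
We use a single rule.
\begin{itemize}
\item[(R)] Each needy vertex $v$ takes charge $-\sigma(v)/d(v)$ from each of its neighbors.
\end{itemize}
At most $\frac32$ crosses any edge. Moreover, at most $\frac12$ crosses it unless $k=6$ and the needy end has degree one.

\begin{lemma}\label{lem:final}
If $u$ has a needy neighbor, then $\sigma(u)$ is at least the total charge that $u$ gives under \textup{(R)}.
\end{lemma}
\begin{proof}
Write $d=d(u)$. If $d\ge5$, then \eqref{eq:large} gives $\sigma(u)\ge\frac32d$.

Suppose that $d=4$, so that $\sigma(u)\ge t(u)+2$. If $k=7$, then $u$ gives at most $1$. If $k=6$ and $u$ has $s$ needy neighbors of degree one, then $u$ gives at most $\frac32s+\frac12(4-s)=s+2$. By Lemma \ref{lem:four}, this is at most $t(u)+2$.

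Next, suppose that $d\le2$, or that $d=3$ and $u$ has a needy neighbor of degree one. A needy vertex has fewer threads than the corresponding part of Lemma \ref{lem:edge} requires. Therefore $t(u)\ge(k-d)(k-d+1)$, and so
\[
\sigma(u)\ge d(d+\mu-2k)+k-d.
\]
For $d=1,2,3$, the right side equals $\frac72,3,\frac92$ when $k=6$, and it equals $\frac{23}4,\frac{13}2,\frac{37}4$ when $k=7$. In each case it is at least $\frac32d$.

In the remaining case, $k=6$, $d=3$, and every needy neighbor of $u$ has degree two. Then $u$ gives at most $\frac32$, while $\sigma(u)\ge\frac32$ by \eqref{eq:small}.
\end{proof}

By Lemma \ref{lem:final}, no two needy vertices are neighbors. So every needy vertex ends with charge zero, and every other vertex ends with nonnegative charge. This contradicts $\rho(V)>0$ and proves Theorem \ref{thm:main}.

\section{Density of minimal graphs}\label{sec:minimal}

Since Theorem \ref{thm:main} allows precolored vertices, it also bounds the number of edges in a minimal obstruction.

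\begin{proof}[Proof of Theorem \ref{thm:critical}]
Regard $(G,L)$ as an instance $I$ with no roots and no threads. By Theorem \ref{thm:main}, some nonempty set $S\subseteq V(G)$ satisfies $\rho_I(S)\le0$. Choose a largest such set.

Suppose that $S\ne V(G)$, and fix an acyclic coloring of $G[S]$ from $L$. By Lemma \ref{lem:union}, $I_S$ has no coloring. By Theorem \ref{thm:main}, some nonempty $W\subseteq V(G)\setminus S$ satisfies $\rho_{I_S}(W)\le0$. The identity \eqref{eq:union} holds in every instance, and it gives $\rho_I(S\cup W)\le0$, contrary to the choice of $S$.

Hence $k^2n-\lambda|E(G)|\le0$, which is the desired bound.
\end{proof}

We close with the graph that excludes $k=5$ from our theorems. Start with $K_{3,3}$, and join every two vertices on the same side by two new paths of length two. Any two of the six original vertices are now adjacent or have five common neighbors, so the graph has no acyclic $5$-coloring.

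To bound its density, split each original edge equally between its ends. Assign $\frac{11}{12}$ of each new edge to its end of degree two, and $\frac1{12}$ to its other end. Every vertex receives exactly $\frac{11}6$, so the maximum average degree is $\frac{11}3$. Together with Theorem \ref{thm:MOR} and the bound on $f(4)$ from \cite{MOR}, this leaves
\[
\frac{19}6\le f_\ell(4)\le f(4)\le\frac{13}4
\qquad\text{and}\qquad
\frac{24}7\le f_\ell(5)\le f(5)\le\frac{11}3
\]
as the two unresolved cases of the problem of Montassier, Ochem, and Raspaud.

\end{document}
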